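\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\d{\mathrm d}
\def\S{\mathcal S}
\def\La{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\one{\mathbf 1}
\def\Ent{\operatorname{Ent}}
\def\tr{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Global strong solutions and sharp Harnack inequalities for state-dependent regime-switching diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-inhomogeneous diffusions with state-dependent switching among countably many regimes. We first give necessary and sufficient conditions on the switching rates for the existence of a unique global strong solution. We then sharpen the strong Feller property to a log-Harnack inequality, valid for rates that are merely measurable and may vanish. This answers a question of Shao. The constant grows like the logarithm of the dimension, and this order is optimal even for smooth positive rates. In particular, the dimension-free inequality known for state-independent switching fails for state-dependent switching.
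\end{abstract}

\section{Introduction}

A regime-switching diffusion process (RSDP) is a pair $(X_t,\La_t)$ with values in $\R^d\times\S$, where $\S=\{1,2,\ldots\}$ is finite or infinite. The continuous component solves
\begin{equation}\label{eq-x}
\d X_t=b(t,X_t,\La_t)\,\d t+\sigma(t,X_t,\La_t)\,\d W_t,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $\sigma$ is a $d\times d$ matrix. The discrete component jumps from $i$ to $j\ne i$ at rate $q_{ij}(X_t)$. We write $q_i=-q_{ii}=\sum_{j\ne i}q_{ij}$, $Q(x)=(q_{ij}(x))$ and $P_Tf(x,i)=\E_{x,i}f(X_T,\La_T)$. The switching is state-independent if $Q(x)$ is constant, and state-dependent otherwise. See \cite{YZ} for background and applications.

Shao \cite[Theorem 2.3]{Shao} proved that a unique global strong solution exists in an infinite state space when the rates have finite range, are uniformly Lipschitz continuous, and satisfy $q_i(x)\le\alpha i$. For time-homogeneous, Lipschitz and elliptic coefficients he deduced the strong Feller property \cite[Theorem 3.1]{Shao}. For state-independent switching he proved the stronger statement that $P_T$ satisfies a dimension-free log-Harnack inequality \cite[Theorem 4.1]{Shao}. In the closing remark of that paper he asked for Harnack inequalities in the state-dependent case.

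The qualitative theory has advanced considerably since then. Zhang \cite{Zh} constructed the strong solution up to explosion for locally bounded rates, assuming only that the equation in each fixed regime is well posed. He also transferred the strong Feller property from the fixed regimes to the RSDP. Related results are in \cite{NY,XZ,XYZ,KZ}. The non-explosion criteria in \cite{Zh,XYZ} are sufficient conditions of Lyapunov type. On the quantitative side, there is a Bismut formula for state-independent switching \cite{HNSX}, and there are local Harnack inequalities for harmonic functions of weakly coupled systems \cite{CZ,CCTY}. We know of no earlier log-Harnack inequality for the transition operators of a state-dependent RSDP.

In Section 2 we determine the condition on the rates that makes the strong solution global: the $Q$-matrix $(q_{ij}(x_i))$ should be regular for every bounded sequence $(x_i)_{i\in\S}$. This is sufficient for measurable rates. For continuous rates it is also necessary if one wants a conclusion for all admissible coefficients. In the setting of \cite[Theorem 2.3]{Shao}, the bound $q_i(x)\le\alpha i$ can be replaced by regularity of the single matrix $Q(0)$, and this is necessary for every admissible choice of $b$ and $\sigma$.

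In Section 3 we prove the log-Harnack inequality. For Lipschitz elliptic coefficients and bounded measurable rates of finite range, it reads
\begin{equation}\label{intro}
P_T\log f(y,i)\le\log P_Tf(x,i)+c\,|x-y|^2\Big(\frac1T+\log(2+d+B+|y|)\Big).
\end{equation}
Here $B$ is the growth constant of the coefficients, and $c$ depends only on the Lipschitz and ellipticity constants and on the size and range of the rates. Theorem \ref{t-H} also allows infinite range and non-Lipschitz coefficients. Its additional assumptions concern only the regimes that can be reached from $i$ in one jump.

The obstacle is that a switch which is possible near $y$ may be impossible near $x$. Girsanov's theorem therefore cannot force two processes to switch together. Coupling them before the first switching time $\tau$ does not work either, since the cost is $|x-y|^2\E\tau^{-1}=\infty$. Instead we compare an early switch of one process with a later switch of the other at the same place.

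In Section 4 we show that both $\log d$ and $\log|y|$ in \eqref{intro} are of the right order, even under the hypotheses of \cite[Theorem 3.1]{Shao}. We also show that the dependence on the range of the rates is optimal, and we prove a weaker inequality which is dimension-free.

Throughout, $b$ and $\sigma$ are Borel, continuous in $x$, and locally bounded in $(t,x)$ for each $i$. The rates are Borel and each $q_i$ is locally bounded. Irreducibility is not assumed. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and put $a=\sigma\sigma^*$.

\section{Existence and uniqueness of global strong solutions}

For each $(x,i)$ choose disjoint sets $\Gamma_{ij}(x)\subset[0,\infty)$, $j\ne i$, of Lebesgue measure $q_{ij}(x)$. We require that $\one_{\Gamma_{ij}(x)}(z)$ be Borel in $(x,z)$ and that $\bigcup_j\Gamma_{ij}(x)$ be bounded, locally uniformly in $x$. Consecutive intervals, as in \cite{Shao}, are one choice. Let $N$ be a Poisson random measure with intensity $\d t\,\d z$, independent of $W$. The equation for the discrete component is
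\begin{equation}\label{eq-l}
\d\La_t=\int_0^\infty\sum_{j\ne\La_{t-}}(j-\La_{t-})\one_{\Gamma_{\La_{t-}j}(X_t)}(z)\,N(\d t,\d z).
\end{equation}
A $Q$-matrix is called regular if its minimal chain does not explode from any state. We use the following assumptions.
\begin{itemize}
\item[(A1)] There are $R_0\ge0$ and a locally integrable function $c$ such that
\[\la x,b(t,x,i)\ra\vee\|\sigma(t,x,i)\|^2\le c(t)(1+|x|^2),\qquad t\ge0,\ |x|\ge R_0,\ i\in\S.\]
\item[(A2)] For each $i$, pathwise uniqueness holds for \eqref{eq-x} with $\La\equiv i$, from every initial time and point.
\item[(A3)] For every bounded sequence $(x_i)_{i\in\S}$ in $\R^d$, the $Q$-matrix $(q_{ij}(x_i))_{i,j\in\S}$ is regular.
\end{itemize}
The growth and monotonicity conditions of \cite[Theorem 2.3]{Shao} imply (A1) and (A2).

We recall the local construction, for which see \cite[Section 2]{Zh}. Under (A1) and (A2), weak existence and the Yamada--Watanabe theorem give a unique global strong solution in each fixed regime $i$. Follow it until the first atom $(t,z)$ of $N$ with $z\in\Gamma_{ij}(X_t)$ for some $j$, switch to $j$, and restart. This gives a pathwise unique strong solution of \eqref{eq-x}, \eqref{eq-l} up to the limit $\zeta$ of the switching times. Its law does not depend on the choice of the sets $\Gamma_{ij}$. The solution is global if $\zeta=\infty$ almost surely.

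\begin{thm}\label{t-E}
\begin{itemize}
\item[$1^\circ$] Under (A1)--(A3), the system \eqref{eq-x}, \eqref{eq-l} has a unique global strong solution for every initial value.
\item[$2^\circ$] Suppose that $x\mapsto(q_{ij}(x))_{j\ne i}$ is continuous into $\ell^1$ for each $i$. If (A3) fails, there are coefficients satisfying (A1), (A2) and an initial value for which $\p(\zeta<\infty)>0$.
\item[$3^\circ$] Assume (A1), (A2) and
\begin{equation}\label{beta}
\beta_R:=\sup_{i\in\S}\sup_{|x|\le R}\sum_{j\ne i}|q_{ij}(x)-q_{ij}(0)|<\infty\qquad\text{for all }R>0.
\end{equation}
Then the solution is global for every initial value if and only if $Q(0)$ is regular.
\end{itemize}
\end{thm}

Part $1^\circ$ combines Reuter's explosion criterion \cite{Reu} with the choice of a nearly optimal stationary control, a device from Markov decision theory (cf.\ \cite{Orn,KMST}).

\begin{proof}
Take a nondecreasing $C^2$ function $g$ with $g=0$ on $[0,R_0^2]$ and $g(v)=v$ for large $v$. It\^o's formula for $g(|X_t|^2)$, (A1) and Gronwall's lemma give, for large $R$ and uniformly in $i$,
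\begin{equation}\label{tight}
\p_{x,i}\Big(\sup_{t<T\wedge\zeta}|X_t|>R\Big)\le C_T(1+|x|^2)R^{-2}.
\end{equation}

$1^\circ$ Fix $R$. Allowing any initial time $s$, put
\[u(i)=\sup_{s\ge0,\,|x|\le R}\E_{s,x,i}\Big[e^{-(\zeta-s)};\ \sup_{s\le t<\zeta}|X_t|\le R\Big]\in[0,1].\]
By \eqref{tight} it suffices to prove that $u=0$ for every $R$. Let $Y$ be the diffusion in regime $i$ started from $(s,x)$. Conditioning at the first switch bounds the expectation above by
\[\E\int_s^\infty e^{-\int_s^t(1+q_i(Y_v))\d v}\,\one_{\{|Y_t|\le R\}}\sum_{j\ne i}q_{ij}(Y_t)u(j)\,\d t.\]
Since $\int_s^\infty e^{-\int_s^t(1+q_i(Y_v))\d v}(1+q_i(Y_t))\,\d t=1$, it follows that
\[u(i)\le\sup_{|x|\le R}\frac{\sum_{j\ne i}q_{ij}(x)u(j)}{1+q_i(x)}.\]
Because $q_i$ is locally bounded, $(\frac12+q_i(x))/(1+q_i(x))$ stays away from $1$ on $\{|x|\le R\}$. Hence there is $x_i$ in this ball with
\[\sum_{j\ne i}q_{ij}(x_i)u(j)\ge\big(\tfrac12+q_i(x_i)\big)u(i);\]
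if $u(i)=0$, any point will do. By (A3) the chain $\La'$ with matrix $(q_{ij}(x_i))$ does not explode. So $e^{-t/2}u(\La'_t)$ is a bounded submartingale, and $u(i)\le e^{-t/2}$ for all $t$. Thus $u=0$.

In the other two parts we use the basic coupling \cite{Chen} with a minimal chain $\La'$ having matrix $(q'_{ij})$ and explosion time $\zeta'$. While both discrete components are at $i$, they jump together to $j$ at rate $q_{ij}(X_t)\wedge q'_{ij}$, and they separate at rate $\sum_{j\ne i}|q_{ij}(X_t)-q'_{ij}|$.

$2^\circ$ Suppose that $|x_i|\le R$ and that $q'_{ij}=q_{ij}(x_i)$ is not regular. Choose $i_0$ and $T$ with $2p:=\p_{i_0}(\zeta'\le T)>0$. The expected number of visits of $\La'$ to $i$ during $[0,T]$ is at most $1+Tq'_i$. By continuity and dominated convergence, there are $k_i>0$ with
\[\int_0^T\sup_{|x-x_i|\le2Re^{-k_it}}\sum_{j\ne i}|q_{ij}(x)-q'_{ij}|\,\d t\le\frac{p\,2^{-i}}{1+Tq'_i}.\]
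Take $\sigma=0$ and $b(x,i)=-k_i(x-x_i)$, and start from $(x_{i_0},i_0)$. Then (A1) holds with $R_0=R$, (A2) holds, and $|X_t|\le R$. The left side of the last display bounds the integrated separation rate during any one visit to $i$ before time $T$. Separation by time $T$ therefore has probability at most $p$. Hence $\p(\zeta\le T)\ge p$.

$3^\circ$ Every non-regular chain satisfies
\begin{equation}\label{fast}
\sup_i\p_i(\zeta'\le\delta)=1\qquad\text{for all }\delta>0.
\end{equation}
Indeed, call this supremum $p$, and choose a starting state and $T$ with $\p(\zeta'\le T)>0$. At the $n$th jump time $\tau'_n$ we have $\p(\tau'_n\le T,\ \zeta'-\tau'_n\le\delta)\le p\,\p(\tau'_n\le T)$. Letting $n\to\infty$ gives $p=1$.

Put $\delta_R=1\wedge(4\beta_R)^{-1}$. Suppose that $(q_{ij}(x_i))$ is not regular for some sequence with $|x_i|\le R$. By \eqref{fast}, from some state its chain explodes by time $\delta_R$ with probability at least $3/4$. The coupled $Q(0)$-chain separates from it by then with probability at most $1/4$, so $Q(0)$ is not regular. Thus regularity of $Q(0)$ implies (A3), and $1^\circ$ applies.

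Conversely, suppose that $Q(0)$ is not regular. Choose $R$ so that the bound in \eqref{tight} is at most $1/4$ for $x=0$ and $T=1$. Choose $i$ from which the $Q(0)$-chain explodes by time $\delta_R$ with probability at least $3/4$. The coupling gives $\p_{0,i}(\zeta\le\delta_R)\ge\frac34-\frac14-\frac14>0$.
\end{proof}

\begin{rem}
Condition \eqref{beta} follows from the continuity assumptions on the rates in \cite{Shao} and in \cite{XYZ}. Without it, (A3) is still easy to check in many cases. Suppose that $q_{ij}=0$ for $j>i+\kappa$ and $\sup_{|x|\le R}q_i(x)\le g_R(i)$, where $g_R>0$ is nondecreasing and $\sum_i1/g_R(i)=\infty$. Then $V(i)=\sum_{k\le i}1/g_R(k)$ tends to infinity, and $\sum_jq_{ij}(x_i)(V(j)-V(i))\le\kappa$ whenever $|x_i|\le R$. So (A3) holds. Pure birth chains show that the divergence of the series is needed.
\end{rem}

\section{Log-Harnack inequality and strong Feller property}

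Assume (A1)--(A3), fix $i\in\S$, and let $\S_i=\{i\}\cup\{j:q_{ij}\not\equiv0\}$. The following conditions are imposed for all $j\in\S_i$, $t\in[0,1]$ and $z\ne z'$ in $\R^d$.
\begin{itemize}
\item[(H1)] There is a nonincreasing $K:(0,\infty)\to[0,\infty)$, with $\sqrt\rho\,K(\rho)$ nondecreasing, such that
\[\la z-z',b(t,z,j)-b(t,z',j)\ra\vee\|\sigma(t,z,j)-\sigma(t,z',j)\|^2\le K(|z-z'|)\,|z-z'|^2.\]
\item[(H2)] $a(t,z,j)\ge\lambda I$ for a constant $\lambda>0$.
\item[(H3)] $|b(t,z,j)|+\|\sigma(t,z,j)\|\le B(1+|z|)^m$ and $q_j(z)\le\bar q$, for constants $B,\bar q>0$ and $m\ge1$.
\end{itemize}
Lipschitz coefficients correspond to constant $K$. Logarithmic moduli $K(\rho)=c\log^\gamma(e^{2\gamma}+1/\rho)$ are also allowed. We measure the state-dependence of the rates by
\[\omega=\sup_z\sum_{j\ne i}\big(q_{ij}(z)-q^0_{ij}\big),\qquad
\Sigma=\sum_{j\ne i}\sup_z\big(q_{ij}(z)-q^0_{ij}\big),\qquad\text{where }q^0_{ij}=\inf_zq_{ij}(z).\]
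Thus $\omega\le\bar q$ and $\omega\le\Sigma\le\infty$.

\begin{thm}\label{t-H}
Assume (A1)--(A3) and (H1)--(H3). Let $T>0$ and $x\ne y$, and put
\[r=|x-y|,\qquad D=2+d+B+K(1)+\lambda^{-1}+|y|.\]
Then every bounded Borel function $f>0$ on $\R^d\times\S$ satisfies
\begin{equation}\label{H}
P_T\log f(y,i)\le\log P_Tf(x,i)+\Theta\,r^2,
\end{equation}
where, with a constant $C$ depending only on $m$,
\[\Theta=\frac C\lambda\Big\{\frac1{T\wedge1}+K(r\wedge1)+\bar q+\omega\log D+\min\Big(\Sigma,\ \omega\log^+\frac\lambda{r^2}\Big)\Big\}.\]
\end{thm}

If the rates out of $i$ are constant, then $\omega=0$ and \eqref{H} is dimension-free. If the rates have range $\kappa$ and $q_j\le\alpha j$, as in \cite{Shao}, one may take $\bar q=\alpha(i+\kappa)$, and $\Sigma\le2\kappa\alpha i$. For constant $K$ this gives \eqref{intro}, with no continuity assumption on the rates.

The proof uses three lemmas and standard properties of relative entropy. For finite measures of equal mass, let $\Ent(\mu|\nu)=\int\log\frac{\d\mu}{\d\nu}\,\d\mu$, with value $\infty$ unless $\mu\ll\nu$. It is subadditive under sums and integrals of pairs, obeys the chain rule, and decreases when the same Markov kernel is applied to both measures. For probability measures,
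\begin{equation}\label{DV}
\Ent(\mu|\nu)=\sup\{\mu(\log f)-\log\nu(f):\ f>0\text{ bounded}\}.
\end{equation}
It also dominates $\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2$ and $2\|\mu-\nu\|_{\rm TV}^2$, where $\|\mu-\nu\|_{\rm TV}=\sup_A|\mu(A)-\nu(A)|$.

Until the end of the proof, $x,y,T$ are fixed, and
\[h=r^2/\lambda,\qquad T_0=\min\{T,\,1,\,1/K(r\wedge1)\}.\]
The letter $C$ denotes constants depending only on $m$, and also on $p$ when an $L^p(\p)$ norm $\|\cdot\|_p$ is estimated. Only finitely many $p$, determined by $m$, are needed. Note that $\lambda\le B^2\le D^2$.

Let $P_{s,t}$, $0\le s<t\le1$, be the transition kernels of \eqref{eq-x} when $\La$ is replaced by a deterministic step function with values in $\S_i$. We write $P^j_{s,t}$ if that function equals $j$, and we omit the regime from the coefficients. Suppose that $X_s=z$ and $\d X=(b+\sigma u)\,\d v+\sigma\,\d W$, with $\E\int_s^t|u|^2\d v<\infty$. Then
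\begin{equation}\label{Gir}
P_{s,t}f(z)\ge\E[e^{-U}f(X_t)]\quad\text{for }f\ge0,\qquad U=\int_s^t\la u,\d W\ra+\frac12\int_s^t|u|^2\d v.
\end{equation}
To see this, stop when $\int|u|^2$ reaches $n$, apply Girsanov's theorem and uniqueness in law, and let $n\to\infty$.

The first lemma is a version of the coupling by change of measure in \cite{ATW,Wang,SWY}; see also \cite{RW}. We include the proof because we need a fourth moment.

\begin{lem}\label{l-1}
Let $\rho=|z-z'|>0$, $(t-s)K(\rho)\le1$ and $k=\rho^2/(\lambda(t-s))$. The measures $\mu=P_{s,t}(z,\cdot)$ and $\nu=P_{s,t}(z',\cdot)$ are equivalent, and
\[\Ent(\mu|\nu)\le Ck,\qquad\int\Big(\log^+\frac{\d\mu}{\d\nu}\Big)^4\d\mu\le C(k^2+k^4).\]
\end{lem}

\begin{proof}
Take $s=0$. Consider a weak solution $(Y,X)$ on $[0,t)$, started at $(z,z')$, of
\[\d Y=b(v,Y)\d v+\sigma(v,Y)\d W,\qquad
\d X=b(v,X)\d v+\sigma(v,X)\d W+\frac{Y-X}{t-v}\d v.\]
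Put $\theta=t/(t-v)$ and $Z=\theta(Y-X)$. The last drift cancels in the equation for $Z$. By (H1), $K(|Z|/\theta)\le K(\rho)\max\{1,(\rho\theta/|Z|)^{1/2}\}$. So the drift of $|Z|^8$ is at most
\[36K(|Z|/\theta)|Z|^8\le36K(\rho)\,\theta^{1/2}(|Z|^8+\rho^8).\]
Since $\int_0^t\theta^{1/2}\d v=2t$, the pair does not explode before $t$, and $\sup_{v<t}\E|Z_v|^8\le C\rho^8$. In particular, $X_v\to Y_t$ in probability as $v\uparrow t$.

The control in the equation for $X$ is $u=\sigma(v,X)^{-1}Z/t$, so $\E(\int_0^t|u|^2\d v)^4\le Ck^4$. Apply \eqref{Gir} on $[0,v]$ to bounded continuous $f\ge0$, and let $v\uparrow t$. Fatou's lemma gives $\nu(f)\ge\E[e^{-U}f(Y_t)]$, and this extends to all Borel $f\ge0$. Hence $\mu\ll\nu$, and Jensen's inequality gives $\log\frac{\d\mu}{\d\nu}(Y_t)\le\E[U|Y_t]$. Finally, $\E U\le Ck$ and $\E U^4\le C(k^2+k^4)$. Equivalence follows by symmetry.
\end{proof}

We record some consequences of the lemma and the assumptions. For arbitrary $z,z'$, apply the lemma on an initial interval of length $(t-s)\wedge K(\rho)^{-1}$, and use $\rho^2K(\rho)\le K(1)(\rho^2\vee\rho^{3/2})$. With $R=|z-z'|/\sqrt{t-s}$ this gives
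\begin{equation}\label{rough}
\Ent(P_{s,t}(z)|P_{s,t}(z'))\le D^C(R^2+R),\qquad\|P_{s,t}(z)-P_{s,t}(z')\|_{\rm TV}\le D^CR^{1/2}.
\end{equation}
Conditions (H1) and (H3) also give
\begin{equation}\label{hold}
\|a(v,z)-a(v,z')\|\le(D+|z|+|z'|)^C|z-z'|^{1/2}.
\end{equation}
Finally, the diffusion started from $(s,z)$ satisfies
\begin{equation}\label{mom}
\|X_t-z\|_p\le(D+|z|)^C\sqrt{t-s},\qquad s<t\le T_0.
\end{equation}
Indeed, for $p\ge2$ the drift of $|X-z|^p$ is at most $C(1+K(1))|X-z|^p+(D+|z|)^C|X-z|^{p-2}$. By Young's inequality the last term is at most $|X-z|^p/(t-s)+(D+|z|)^C(t-s)^{p/2-1}$. Gronwall's lemma now gives \eqref{mom}, because $T_0(1+K(1))\le2$.

The second lemma compares the diffusion at two different times. Its first step follows Nash's idea \cite{Nash} of differentiating the entropy. Its second step uses the logarithmic transformation, as in \cite{Sheu}, with a guiding drift of the kind used for diffusion bridges \cite{DH}. What matters for us is that the constant is polynomial in $D$ and does not multiply $h$.

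\begin{lem}\label{l-2}
For $0<s\le s'\le T_0$,
\[\Ent\big(P_{0,s}(y)\,|\,P_{0,s'}(x)\big)\le\frac{Ch}{s'}+\frac d2\log\frac{s'}s+D^C.\]
\end{lem}

\begin{proof}
Let $Y$ be the diffusion started from $(0,y)$, let $\mu$ be the law of $Y_s$, and let $\phi_\theta$ be the centered Gaussian density with covariance $\theta I$.

\emph{Step 1: the measure $\mu$ has a density $p$ with}
\begin{equation}\label{upper}
\int p\log p\le-\frac d2\log s+D^C.
\end{equation}
Fix $\eta\in(0,1]$ and put $\theta_v=\eta+\lambda(s-v)/2$ for $0\le v\le s$. Let $G$ be an independent standard Gaussian vector. The density of $Y_v+\sqrt{\theta_v}G$ is $p_v(z)=\E\phi_{\theta_v}(z-Y_v)$. By It\^o's formula, $\partial_vp_v=\operatorname{div}J_v$, where
\begin{align*}
J_v(z)&=\E\Big[\tfrac12\big(a(v,Y_v)-\tfrac\lambda2I\big)\nabla\phi_{\theta_v}(z-Y_v)-b(v,Y_v)\phi_{\theta_v}(z-Y_v)\Big]\\
&=\tfrac12\big(a(v,z)-\tfrac\lambda2I\big)\nabla p_v(z)-p_v(z)e_v(z),\\
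e_v(z)&=\E\Big[b(v,Y_v)+\frac{(a(v,Y_v)-a(v,z))G}{2\sqrt{\theta_v}}\ \Big|\ Y_v+\sqrt{\theta_v}G=z\Big].
\end{align*}
By \eqref{hold} and \eqref{mom}, $\int|e_v|^2p_v\le D^C(1+\theta_v^{-1/2})$.

Since $\theta_v\ge\eta$ and $Y$ has all moments, $p_v$, $J_v$ and $\operatorname{div}J_v$ decay faster than any power, while $\log p_v$ and its gradient grow at most polynomially. These bounds are uniform in $v$. We may therefore integrate by parts:
\[\frac{\d}{\d v}\int p_v\log p_v\le\int\Big(-\frac\lambda4|\nabla\log p_v|^2+\la\nabla\log p_v,e_v\ra\Big)p_v\le D^C(1+\theta_v^{-1/2}).\]
The integral of the right side over $[0,s]$ is at most $D^C$. Also $\int p_0\log p_0=-\frac d2\log(2\pi e\theta_0)\le-\frac d2\log(\lambda s)$. Thus \eqref{upper} holds for $\mu*\phi_\eta$. Let $\eta\downarrow0$. Second moments converge, and entropy relative to the standard Gaussian measure is weakly lower semicontinuous. This proves \eqref{upper}.

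\emph{Step 2: for every $z$,}
\begin{equation}\label{lower}
P_{s'/2,s'}(z,\d w)\ge(s')^{-d/2}\exp\Big\{-\Big(D+|w|+\frac{|z-w|}{\sqrt{s'}}\Big)^C\Big\}\,\d w.
\end{equation}
Fix $w$ and $\eta>0$. Put $D_w=D+|w|$, and for $v\le s'$ put
\[\bar a_v=a(v,w),\qquad A_v=\eta I+\int_v^{s'}\bar a_{v'}\,\d v',\qquad\ell_v=\eta/\lambda+s'-v.\]
Then $\lambda\ell_vI\le A_v\le D_w^C\ell_vI$. By (H1) and (H3) there is $C_1=C_1(m)$ with
\begin{equation}\label{C1}
\|A_v^{-1}\sigma(v,w+A_v\xi)\|^2\le D_w^{C_1}(\ell_v^{-2}+|\xi|^2),\qquad\xi\in\R^d.
\end{equation}
Set $\delta=s'/(2D_w^{C_1})$ and $v_0=s'-\delta$, and suppose that $\eta\le\lambda\delta$. Then $\ell_v\le2\delta\le1$ on $[v_0,s']$. On this interval take a weak solution of
\[\d X_v=-\bar a_v\xi_v\,\d v+\sigma(v,X_v)\,\d W_v,\qquad\xi_v=A_v^{-1}(X_v-w),\qquad X_{v_0}=z'.\]
It\^o's formula gives $\d\xi_v=A_v^{-1}\sigma(v,X_v)\,\d W_v$. Put $R=D_w+|z'-w|/\sqrt\delta$. By \eqref{C1}, the Burkholder--Davis--Gundy inequality and Gronwall's lemma, and since $D_w^{C_1}\delta\le1$,
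\begin{equation}\label{xi}
\|\xi_v\|_p\le R^C\ell_v^{-1/2},\qquad\|X_v-w\|_p\le R^C\ell_v^{1/2}.
\end{equation}

In the next computation $a,b,\sigma$ are evaluated at $(v,X_v)$. The control in \eqref{Gir} is $u=-\sigma^{-1}(a\xi+\beta)$, where $\beta=(\bar a-a)\xi+b$. Let
\[\Phi_v=\tfrac12\la\xi_v,A_v\xi_v\ra+\tfrac12\log\det(2\pi A_v).\]
Then $\Phi_{s'}=-\log\phi_\eta(X_{s'}-w)$ and $\Phi_{v_0}\le\frac d2\log s'+R^C$. The drift of $\Phi$, plus $\frac12|u|^2$, equals
\[\tfrac12\la\xi,(a-\bar a)\xi\ra+\tfrac12\tr\big(A^{-1}(a-\bar a)\big)+\la\xi,\beta\ra+\tfrac12\la\beta,a^{-1}\beta\ra.\]
By \eqref{hold} and \eqref{xi}, its expectation is at most $R^C\ell_v^{-3/4}$, which is integrable uniformly in $\eta$. So \eqref{Gir} and Jensen's inequality give
\[-\log P_{v_0,s'}\phi_\eta(\cdot-w)(z')\le\E\Big[\Phi_{s'}+\frac12\int_{v_0}^{s'}|u|^2\d v\Big]\le\frac d2\log s'+R^C.\]
Integrate in $z'$ against $P_{s'/2,v_0}(z,\cdot)$, and use Jensen's inequality and \eqref{mom}. This shows that $\liminf_{\eta\downarrow0}P_{s'/2,s'}\phi_\eta(\cdot-w)(z)$ is at least the density on the right of \eqref{lower}. Testing against nonnegative continuous functions of $w$ with compact support, and using Fatou's lemma, proves \eqref{lower}.

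\emph{Step 3.} By \eqref{upper}, \eqref{lower} and \eqref{mom},
\[\Ent(\mu\,|\,P_{s'/2,s'}(z))\le H(z):=\frac d2\log\frac{s'}s+\Big(D+\frac{|z-y|}{\sqrt{s'}}\Big)^C.\]
Hence $\mu(\log f)\le\log P_{s'/2,s'}f(z)+H(z)$ for bounded $f>0$. Integrate against $P_{0,s'/2}(y,\d z)$. By Lemma \ref{l-1} and \eqref{DV}, the first term contributes at most $\log P_{0,s'}f(x)+Ch/s'$. By \eqref{mom}, the second contributes at most $\frac d2\log(s'/s)+D^C$. Now use \eqref{DV} again.
\end{proof}

The third lemma treats a single switch at a uniformly distributed time. Let $\pi_j\ge0$, $j\in\S_i$, be Borel functions with $\sum_j\pi_j=1$, and put $c_j=\sup\pi_j$. Fix $0<t\le T_0$. For $0<s<t$ and intervals $I\subset(0,t)$, define measures on $\R^d\times\S_i$ by
\[\Pi^s(z;\d z'\times\{j\})=\int P^i_{0,s}(z,\d w)\,\pi_j(w)\,P^j_{s,t}(w,\d z'),\qquad\Pi^I(z)=\int_I\Pi^s(z)\,\d s.\]
Write $\mathcal E(I)=\Ent(\Pi^I(y)|\Pi^I(x))$. This is subadditive over disjoint intervals.

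\begin{lem}\label{l-3}
We have $\displaystyle\mathcal E((0,t))\le Ch\Big\{\log D+\min\Big(\sum_jc_j,\ \log^+\frac1h\Big)\Big\}$.
\end{lem}

\begin{proof}
Let $L=D^{C_0}$, where $C_0=C_0(m)\ge1$ is large enough for the estimates below. Put $\varepsilon=(h\wedge t)/L$.

\emph{Step 1: very early switches.} For $0<s\le\varepsilon$ let $s'=(s+\varepsilon)/2$, so that $s\le s'\le t/2$. Compare a switch at time $s$ from $y$ with a switch at time $s'$ from $x$. The weights $\pi_j(w)$ are the same on both sides, so the chain rule gives
\begin{align*}
\Ent(\Pi^s(y)|\Pi^{s'}(x))\le{}&\Ent(P^i_{0,s}(y)|P^i_{0,s'}(x))\\
&+\int\sum_j\pi_j(w)\Ent(P^j_{s,t}(w)|P^j_{s',t}(w))\,P^i_{0,s}(y,\d w).
\end{align*}
Write $P^j_{s,t}(w)=\int P^j_{s,s'}(w,\d w')P^j_{s',t}(w')$. By convexity, \eqref{rough} and \eqref{mom}, the second line is at most $D^C$. Moreover, $\int_0^\varepsilon\Pi^{s'}(x)\,\d s\le2\Pi^{(0,\varepsilon]}(x)$. Lemma \ref{l-2} therefore gives
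\[\mathcal E((0,\varepsilon])\le\varepsilon\log2+\int_0^\varepsilon\Big(\frac{Ch}\varepsilon+\frac d2\log\frac\varepsilon s+D^C\Big)\d s\le Ch+\varepsilon D^C\le Ch.\]

\emph{Step 2: comparison at equal times.} Lemma \ref{l-1} gives $\Ent(\Pi^s(y)|\Pi^s(x))\le Ch/s$. Hence
\begin{equation}\label{triv}
\mathcal E(I)\le Ch\int_I\frac{\d s}s.
\end{equation}
If $h\ge t/L$, then $t/\varepsilon\le L^2$ and the lemma follows. Suppose that $h<t/L$. By \eqref{triv}, the intervals $(\varepsilon,h]$ and $(t/L,t)$ contribute at most $Ch\log L$, and the remaining interval $I=(h,t/L]$ contributes at most $Ch\log^+(1/h)$. It remains to prove
\begin{equation}\label{goal}
\mathcal E(I)\le Ch\sum_jc_j.
\end{equation}
Note that $\sum_jc_j\ge1$.

\emph{Step 3: reduction to an $L^2$ estimate.} Let $\mu_s=P^i_{0,s}(y)$ and $\nu_s=P^i_{0,s}(x)$. Let $V(s,w)$ be a jointly measurable version of $\d\nu_s/\d\mu_s$, and put $\hat V=(V\vee\frac12)\wedge2$ and $F=\hat V-1$. For $s\in I$, Lemma \ref{l-1} applied in both directions gives
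\[\int\big(\log^+\tfrac1V\big)^4\d\mu_s+\int(\log^+V)^4\,\d\nu_s\le C(h/s)^2.\]
Also $\int(1-\hat V)\,\d\mu_s=\int(V-\hat V)\,\d\mu_s\le\nu_s(V>2)$. Consequently,
\begin{equation}\label{clip}
\max\Big\{\int\log^+\frac1{2V}\,\d\mu_s,\ \int(1-\hat V)\,\d\mu_s,\ \int F^4\,\d\mu_s\Big\}\le C(h/s)^2.
\end{equation}

Consider the finite measure $M=\one_I(s)\,\d s\,\mu_s(\d w)\,\pi_j(w)\,P^j_{s,t}(w,\d z)$ in the variables $(s,w,j,z)$. Write $[\,\cdot\,]$ for conditional expectation under $M$ given $(z,j)$. The $(z,j)$-marginals of $M$ and $VM$ are $\Pi^I(y)$ and $\Pi^I(x)$, so $\mathcal E(I)=-\int\log[V]\,\d M$. Jensen's inequality with weight $\hat V$, together with $[\hat V]\ge\frac12$, gives
\[-\log[V]\le-\log[\hat V]+\Big[\log^+\frac1{2V}\Big].\]
Use $-\log v\le1-v+2(v-1)^2$ for $v\ge\frac12$, then \eqref{clip} and $\int_h^\infty(h/s)^2\d s=h$. We obtain
\begin{equation}\label{L2}
\mathcal E(I)\le Ch+2\int[F]^2\,\d M.
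\end{equation}

Let $\mathcal G=\{(s,w):|w-y|\le(st)^{1/4}\}$. By \eqref{mom}, the section of $\mathcal G^c$ at time $s$ has $\mu_s$-measure at most $D^C(s/t)^{1/2}$. By \eqref{clip} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bad}
\int F^2\one_{\mathcal G^c}\,\d M\le D^C\int_0^{t/L}\frac hs\Big(\frac st\Big)^{1/4}\d s\le h.
\end{equation}

\emph{Step 4: summation over time scales.} Put $s_k=2^{-k}t/L$ for $k\ge0$, and fix $j$ with $c_j>0$. Let $M_k$ be the restriction of $M$ to this $j$, to $\mathcal G$, and to $s_{k+1}<s\le s_k$. Write its $z$-marginal as $c_js_kg_k\gamma_k$, where $g_k\in[0,1]$ and $\gamma_k$ is a probability measure. Indices with $g_k=0$ are discarded.

Write $P^j_{0,t}(y)=\int P^j_{0,s}(y,\d w')P^j_{s,t}(w')$. For $(s,w)\in\mathcal G$ with $s\le s_k$, the estimates \eqref{rough} and \eqref{mom} give
\[\|P^j_{s,t}(w)-P^j_{0,t}(y)\|_{\rm TV}\le D^C(s/t)^{1/8}\le2^{-k/8}.\]
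So for $l\le k$ the measure $(\gamma_k-\gamma_l)^+$ has mass at most $2\cdot2^{-l/8}$, and it is dominated by $\gamma_k$. H\"older's inequality now gives, for every Borel function $\varphi$,
\begin{equation}\label{share}
\|\varphi\|_{L^{4/3}(\gamma_k)}\le\|\varphi\|_{L^2(\gamma_l)}+C2^{-l/32}\|\varphi\|_{L^2(\gamma_k)}.
\end{equation}

Suppose that $n_j^2:=\int\varphi(z)^2\,\Pi^I(y;\d z\times\{j\})<\infty$. Then $\|\varphi\|_{L^2(\gamma_k)}\le n_j(c_js_kg_k)^{-1/2}$ for every $k$. By \eqref{clip}, $\int F^4\,\d M_k\le Cc_jh^2/s_k$. H\"older's inequality and \eqref{share} yield, for all $l\le k$,
\begin{align*}
\int|F\varphi|\,\d M_k&\le Cc_j\sqrt{hs_k}\,g_k^{3/4}\|\varphi\|_{L^{4/3}(\gamma_k)}\\
&\le C\sqrt{c_jh}\,n_j\Big\{2^{-(k-l)/2}g_k^{3/4}g_l^{-1/2}+2^{-l/32}g_k^{1/4}\Big\}.
\end{align*}
For each integer $n\ge0$, list the indices with $2^{-n-1}<g_k\le2^{-n}$ as $k_1<k_2<\cdots$. For $k=k_p$ choose $l=k_{\lceil p/2\rceil}$. Then $k-l\ge\lfloor p/2\rfloor$ and $l\ge\lceil p/2\rceil-1$, so the expression in braces is at most $C2^{-n/4}2^{-p/64}$. Summing over $n$ and $p$ gives
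\[\sum_k\int|F\varphi|\,\d M_k\le C\sqrt{c_jh}\,n_j.\]
Now let $\varphi$ depend on $j$, and sum over $j$ by the Cauchy--Schwarz inequality. Duality in $L^2(\Pi^I(y))$ gives $\int[F\one_{\mathcal G}]^2\,\d M\le Ch\sum_jc_j$. Together with \eqref{L2} and \eqref{bad}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-H}]
We have $\omega+\sum_{j\ne i}q^0_{ij}=\sup q_i\le\bar q$. So we may choose $\Gamma_{ij}(z)$ as the union of an interval of length $q_{ij}(z)-q^0_{ij}$ inside $[0,\omega)$ and a fixed interval of length $q^0_{ij}$ inside $[\omega,\bar q)$. For the other regimes $j\in\S_i$, place all the sets $\Gamma_{jk}(z)$ inside $[0,\bar q)$.

Let $(\tau_1,z_1)$ and $(\tau_2,z_2)$ be the first two atoms of $N$ in $(0,\infty)\times[0,\bar q)$. Put
\[\tau=\tau_2\wedge T_0,\qquad E=\{\tau_1<T_0,\ z_1<\omega\}.\]
Before time $\tau$ the regime stays in $\S_i$ and can change only at $\tau_1$. Given $\tau$, the state at time $T$ is obtained from $(X_\tau,\La_{\tau-})$ by a Markov kernel that does not depend on the starting point. By convexity, it suffices to bound the relative entropy of conditional laws of $(X_\tau,\La_{\tau-})$ and then average.

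On $E^c$, condition on $\tau$, on whether $\tau_1<T_0$, and in that case on $(\tau_1,z_1)$. Then $\La$ is a deterministic step function on $[0,\tau)$, the same for both starting points. By Lemma \ref{l-1} the conditional entropy is at most $Ch/\tau$.

The event $E$ is empty if $\omega=0$. Otherwise, condition on $E$ and on $\tau=t$ only. Then $\tau_1$ and $z_1$ are independent and uniform on $(0,t)$ and $[0,\omega)$. The two conditional laws are $t^{-1}\Pi^{(0,t)}(y)$ and $t^{-1}\Pi^{(0,t)}(x)$, with
\[\pi_j=(q_{ij}-q^0_{ij})/\omega\quad(j\ne i),\qquad\pi_i=1-\sum_{j\ne i}\pi_j.\]
Here $\sum_jc_j\le1+\Sigma/\omega$. By Lemma \ref{l-3} the conditional entropy is at most
\[\frac{Ch}t\Big\{\log D+\min\Big(\frac\Sigma\omega,\ \log^+\frac1h\Big)\Big\}.\]

Since $\tau_2$ has density $\bar q^2te^{-\bar qt}$,
\[\E\frac1\tau\le\frac1{T_0}+\bar q,\qquad
\E\frac{\one_E}\tau=\frac\omega{\bar q}\Big(\int_0^{T_0}\bar q^2e^{-\bar qt}\,\d t+\bar qe^{-\bar qT_0}\Big)=\omega.\]
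Averaging gives $\Ent(P_T(y,i)|P_T(x,i))\le\Theta r^2$. By \eqref{DV}, this is \eqref{H}.
\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{t-H},
\[\|P_T(x,i)-P_T(y,i)\|_{\rm TV}\le r\sqrt{\Theta/2},\]
and the right side tends to zero as $x\to y$. In particular, $P_T$ is strong Feller if (H1)--(H3) hold for each $i$, with constants that may depend on $i$. If $K$ is constant and $\Sigma<\infty$, then every bounded Borel function $f$ satisfies
\[\limsup_{x\to y}\frac{|P_Tf(x,i)-P_Tf(y,i)|^2}{|x-y|^2}\le\frac C\lambda\Big(\frac1{T\wedge1}+K+\bar q+\omega\log D+\Sigma\Big)\big(P_Tf^2-(P_Tf)^2\big)(y,i).\]
\end{cor}

\begin{proof}
The first claim follows from Pinsker's inequality and the bound $r^2K(r)\le K(1)r^{3/2}$ for $r\le1$. For the last claim, the Hellinger bound stated after \eqref{DV} gives
\[|\mu(g)-\nu(g)|^2\le2\Ent(\mu|\nu)\big(\mu(g^2)+\nu(g^2)\big).\]
Take $\mu=P_T(y,i)$, $\nu=P_T(x,i)$ and $g=f-\mu(f)$, and let $x\to y$.
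\end{proof}

\section{Optimality and dimension-free Harnack inequalities}

We first show that the term $\omega\log D$ cannot be improved in its dependence on $d$ or on $|y|$. Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. In this section $c,C>0$ are absolute constants and $e_1,e_2$ are coordinate vectors.

\begin{thm}\label{t-O}
Let $\S=\{1,2\}$ and $q_{21}=1$, and write $\mathcal H=\Ent(P_1(y,1)|P_1(x,1))$.
\begin{itemize}
\item[$1^\circ$] Let $b=0$, $\sigma(\cdot,1)=I$, $\sigma(\cdot,2)=\sqrt2I$ and $q_{12}(z)=\psi(z_1)+e^{-d}$. For $x=-e_1$, $y=2e_1$ and all large $d$,
\[c\log d\le\mathcal H\le C\log d.\]
\item[$2^\circ$] Let $d=2$, $\sigma=I$, $b(z,1)=0$, $b(z,2)=-z_2e_2$ and $q_{12}(z)=\psi(z_1)+e^{-z_2^2}$. For $x=(-1,R)$, $y=(2,R)$ and all large $R$,
\[c\log R\le\mathcal H\le C\log R.\]
\end{itemize}
\end{thm}

\begin{proof}
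The upper bounds follow from Theorem \ref{t-H} with $K=0$, $\lambda=1$ and $\bar q=2$. For the lower bounds, we use that $X_1$ almost determines the time $A$ spent in regime $1$ during $[0,1]$. Superscripts denote coordinates.

In case $1^\circ$ put $n=d-1$ and $\hat A=2-n^{-1}\sum_{k\ge2}(X_1^k)^2$. Given $\La$, the coordinates in this sum are independent centered Gaussians with variance $2-A$. In case $2^\circ$ put $n=R^2$, and let $\hat A=1+\log(X^2_1/R)$ if $X_1^2>0$ and $\hat A=0$ otherwise. Here $X_1^2=e^{A-1}(R+\mathcal M_1)$, where $\mathcal M$ is a continuous martingale starting at $0$ with $\la\mathcal M\ra_1\le e^2$. The chi-square tail bound in the first case, and the exponential martingale inequality in the second, give
\begin{equation}\label{err}
\p(|\hat A-A|>s/2)\le2e^{-cns^2}\le2e^{-c/s},\qquad s_0:=n^{-1/3}\le s\le\tfrac14.
\end{equation}
This holds from both starting points. For the rest of the proof, $s$ lies in this range.

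Start from $x$. If $A\le2s$, there is a switch by time $2s$. Either $W^1$ has reached $1$ by then, which has probability at most $e^{-1/(4s)}$, or the switch is caused by the second summand of $q_{12}$, which has probability at most $Ce^{-cn}$. Together with \eqref{err}, this gives an absolute constant $c_1>0$ such that
\begin{equation}\label{fromx}
\p_{x,1}(\hat A\le s)\le Ce^{-2c_1/s}.
\end{equation}

Start from $y$. On the event $\{\inf_{t\le1}W^1_t>-1\}$, the first switch occurs at rate at least $1$. After that switch, the regime stays at $2$ until time $1$ with probability at least $e^{-1}$. Hence $\p_{y,1}(A\le s/2)\ge cs$, and \eqref{err} gives
\begin{equation}\label{fromy}
\p_{y,1}(\hat A\le s)\ge cs-2e^{-c/s}.
\end{equation}

Since $\hat A$ is a function of $X_1$, we can define a bounded test function by
\[\log f=c_1\int_{s_0}^{1/4}\one_{\{\hat A\le s\}}\frac{\d s}{s^2}=c_1\Big(\frac1{\hat A\vee s_0}-4\Big)^+.\]
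By \eqref{fromx}, $\p_{x,1}(\log f>v)\le Ce^{-2v}$ for $v>0$, so $P_1f(x,1)\le C$. By \eqref{fromy}, $P_1\log f(y,1)\ge c\log n-C$. The lower bounds follow from \eqref{DV}.
\end{proof}

\begin{rem}
Both examples satisfy the hypotheses of \cite[Theorem 3.1]{Shao}. In the first, the Lipschitz constants, the ellipticity bounds and the bound on the rates do not depend on $d$. So no dimension-free log-Harnack inequality holds in this class. The same is true of Wang's power inequality $(P_Tf(y,i))^p\le e^HP_Tf^p(x,i)$, $p>1$, since it implies that the relative entropy is at most $H$. The second example shows that, even for one fixed model, the cost need not be bounded by any function of $T$ and $|x-y|$.
\end{rem}

The last term in $\Theta$ is needed as well.

\begin{prop}\label{p-S}
Let $d=3$, $\S=\{1,2,\ldots\}$, $b=0$ and $\sigma=I$. For $j\ge3$ let $c_j\in[0,1]$, and let $B_j$ be the ball with center $4^{-j}e_1$ and radius $4^{-j}/2$. Put $q_{1j}=c_j\one_{B_j}$ for $j\ge3$ and $q_{12}=1-\sum_{j\ge3}q_{1j}$, and let all other regimes be absorbing. Then
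\[\Ent\big(P_1(re_1,1)\,|\,P_1(0,1)\big)\ge c\,r^2\sum_{j\ge3:\ 4^{-j}\ge4r}c_j.\]
\end{prop}

\begin{proof}
The balls are disjoint and $q_1=1$. With $G(z)=\int_0^1e^{-s}\phi_s(z)\,\d s$, we have
\[p_j(v):=\p_{ve_1,1}(\La_1=j)=c_j\int_{B_j}G(w-ve_1)\,\d w.\]
For $|z|\le1$ and $z_1>0$, we have $G(z)\le C/|z|$ and $-\partial_1G(z)\ge cz_1/|z|^3$. So for $0\le v\le4^{-j-1}$,
\[p_j(v)\le Cc_j16^{-j},\qquad p_j'(v)\ge c\,c_j4^{-j}.\]
It follows that $\sqrt{p_j(r)}-\sqrt{p_j(0)}\ge c\,r\sqrt{c_j}$ whenever $4^{-j}\ge4r$. Square, sum over $j$, and use the Hellinger lower bound for relative entropy.
\end{proof}

Take $c_j=1$ for $3\le j\le J$ and $c_j=0$ otherwise. Then $\bar q=\omega=1$ and $\Sigma=J-1$. For small $r$, Theorem \ref{t-H} and Proposition \ref{p-S} show that the entropy is of exact order $r^2\min(\Sigma,\log(1/r))$, uniformly in $J\ge3$. Moreover, a quadratic cost is impossible for every sequence with $\sum_jc_j=\infty$.

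Finally, a dimension-free inequality does hold if the cost may depend, through an iterated logarithm, on the ratio $\sup f/\inf f$. It requires smoothing only in the initial regime. The conditioning in the proof is the one used for the strong Feller property in \cite{Zh}.

\begin{prop}\label{p-free}
Assume (A1)--(A3) and $q_i\le\bar q$. Let $x,y\in\R^d$ and $H>0$ satisfy $\Ent(P^i_{0,t}(y)|P^i_{0,t}(x))\le H/t$ for $0<t\le T$. If $1\le f\le e^M$, then
\[P_T\log f(y,i)\le\log P_Tf(x,i)+\frac HT+\bar qH\Big(1+\log^+\frac{MT}H\Big).\]
\end{prop}

\begin{proof}
Place the sets $\Gamma_{ij}$ inside $[0,\bar q)$. Let $\tau_1$ be the time of the first atom of $N$ with mark in this interval, and condition on $\tau=\tau_1\wedge T$. The two conditional laws at time $T$ are images of $P^i_{0,\tau}(y)$ and $P^i_{0,\tau}(x)$ under the same kernel. By \eqref{DV} and the bounds on $f$,
\[\E_{y,i}[\log f(X_T,\La_T)\,|\,\tau]\le\log\E_{x,i}[f(X_T,\La_T)\,|\,\tau]+\min(M,H/\tau).\]
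Take expectations and use Jensen's inequality. The last term contributes at most $H/T+\bar q\int_0^T\min(M,H/s)\,\d s$, which gives the claim.
\end{proof}

\begin{rem}
The test functions in Theorem \ref{t-O} have $M\le Cn^{1/3}$, so the order $\log M$ in Proposition \ref{p-free} is optimal. Condition (H1) covers Lipschitz and logarithmic moduli, but not every modulus admitted in \cite[Theorem 4.1]{Shao}, and (H3) excludes drifts of superpolynomial growth. For those coefficients we prove only Proposition \ref{p-free}; its hypothesis is the log-Harnack inequality without switching from \cite[Theorem 2.1]{SWY}.
\end{rem}

\end{document}
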